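\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The minimal spanning tree in recurrent quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal spanning forest of every recurrent quasi-transitive graph is almost surely a single tree. This covers all doubly periodic graphs, planar or not, and in particular every Cayley graph of $\Z^2$. The theorem of Newman, Tassion and Wu for slabs rests on box-crossing estimates, and through them on reflections and rotations of the lattice. Our proof uses neither. A gluing lemma and Euler's formula show that there are finitely many trees. A decorrelation inequality for rooted minimal spanning forests, valid on every finite graph, then shows that there is only one.
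\end{abstract}

\maketitle

\section{Introduction}

The uniform spanning forest of a graph is a single tree whenever simple random walk on the graph is recurrent \cite{Pem,BLPS}. The minimal spanning forest has no such link with random walk. It is governed by invasion percolation and critical Bernoulli percolation, and its connectivity has been decided only for particular families of graphs. The purpose of this paper is to show that, among quasi-transitive graphs, recurrence is nevertheless enough.

Give the edges of a finite connected graph independent uniform labels. The minimal spanning tree is the spanning tree with the least sum of labels. On an infinite graph the corresponding limit is a forest, and the basic question is how many trees it has. On $\Z^2$ there is one \cite{CCN,AM}, and duality gives the same answer on other planar graphs \cite{Ale,LPS}. Newman, Tassion and Wu \cite{NTW} proved that there is one tree on the slabs $\Z^2\times\{0,\dots,h\}$. They observed that their proof also applies to products of $\Z^2$ with finite graphs and to the isotropic finite-range extensions of $\Z^2$. In the opposite direction, Bai, Gu and Peres \cite{BGP} recently proved that there are infinitely many trees on $\Z^d$ for $d\ge11$, and on sufficiently spread-out lattices for $d\ge7$. This agrees with the critical dimension six predicted in \cite{JR}. See \cite{NS} for the connection with spin glasses.

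The argument of \cite{NTW} finds critical open circuits around the origin at all scales and glues invasion clusters to them. The circuits come from a Russo--Seymour--Welsh theorem, whose proof uses reflections and rotations. We know of no such theorem for a general doubly periodic graph, even a planar one. A simple test case is the Cayley graph of $\Z^2$ generated by $\pm(1,0)$, $\pm(0,1)$ and $\pm(3,2)$. It is not planar, and the only linear maps preserving its generating set are $x\mapsto\pm x$.

Our main result, Theorem~\ref{main}, removes the symmetry assumptions: the minimal spanning forest is a single tree on every recurrent quasi-transitive graph. The essential case is that of an arbitrary graph on which $\Z^2$ acts with finitely many orbits. The translations may be its only automorphisms.

The proof works with the forest itself and uses no crossing estimate. Its main new ingredient is Theorem~\ref{decor}, which shows that, on any finite graph, the shapes of trees with different roots are nearly uncorrelated in a suitable sense. In the plane, on the other hand, two trees that do not cross must share information about how they wind around each other.

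Several ideas are borrowed. Gluing by local modification comes from \cite{DST}, and we use the affine changes of labels of \cite{NTW}. The random selection in Section~\ref{sec:finite} is the one in the probabilistic proof of the crossing lemma \cite{AZ}. For topological restrictions on stationary planar clusters and forests, compare \cite{BK,GS}. The monotonicity behind Theorem~\ref{decor} is that of two-type competition models \cite{HP}, and our last step is in the spirit of the planar non-coexistence theorems of \cite{She,DRT}. We use one recent input, the absence of critical percolation on quasi-transitive graphs \cite{OAI}, and only to know that every tree has one end.

We do not settle the case of $\Z^3$, where a single tree is expected, nor the question whether the number of trees on $\Z^d$ is always one or infinite. The tools of Section~\ref{sec:tools} do not depend on the dimension, but both of our applications of them use the topology of the plane.

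Section~\ref{sec:back} gives the background, states the main result and outlines its proof. Section~\ref{sec:tools} proves the gluing lemma and the decorrelation inequality. Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{Background and Main Result}\label{sec:back}

\subsection{Minimal Spanning Forests}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph. The labels $\omega=(\omega_e)_{e\in E}$ are independent and uniform on $[0,1]$, with law $\PP$.

The (wired) \emph{minimal spanning forest} $F=F(\omega)$ consists of the edges that do not carry the largest label of any cycle or bi-infinite simple path. Equivalently, $e\in F$ if and only if $e$ is the lowest edge leaving some finite set of vertices \cite[Section 3]{LPS}. The free forest, defined using cycles only, contains $F$, so the two agree whenever $F$ is connected. The following facts are immediate from the second description.
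\begin{enumerate}[(F1)]
\item Every tree of $F$ is infinite.
\item For every $p$, a finite cluster of the edges with labels less than $p$ lies in a single tree of $F$.
\item If $\omega\le\omega'$, $e\in F(\omega)$ and $\omega_e=\omega'_e$, then $e\in F(\omega')$.
\end{enumerate}

We also need a finite version. Let $H$ be a finite labeled graph, and let $W$ be a set of vertices, called \emph{roots}, that meets every component of $H$. Ties between labels are broken by a fixed order of the edges. The \emph{rooted minimal spanning forest} is the minimal spanning tree of the graph obtained by identifying the roots, regarded as a spanning subgraph of $H$. Each of its trees contains exactly one root, and (F3) holds for it. Prim's algorithm constructs it by starting from $W$ and repeatedly adding the lowest edge that leads to a new vertex.

For a finite set $\Lambda\subset V$, let $F_\Lambda$ be the rooted forest of the graph formed by the edges with an endpoint in $\Lambda$, with the vertices outside $\Lambda$ as roots. An edge is in $F_\Lambda$ if and only if it is the lowest edge leaving some subset of $\Lambda$. Hence $F_\Lambda\subset F$, and $F_\Lambda$ increases to $F$ as $\Lambda$ increases to $V$.

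\subsection{Periodic Graphs and Rays}

A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits of vertices. It is \emph{$\Z^d$-periodic} if some group of automorphisms isomorphic to $\Z^d$ has finitely many orbits. Such a group acts freely on vertices and edges. Indeed, an element that fixes a vertex fixes its whole orbit. It therefore preserves each member of a cover of $G$ by balls of bounded size, and so has finite order.

Let $p_c$ be the critical probability of bond percolation on $G$. We quote three results.

\begin{theorem}\label{inputs}
Let $G$ be quasi-transitive.
\begin{enumerate}[\bf 1.]
\item If $G$ is recurrent, then it is $\Z$-periodic or $\Z^2$-periodic \textup{(\cite[Theorem 5.13]{Woe}; see also \cite{ST})}.
\item If $p_c<1$, then almost surely critical bond percolation has no infinite cluster \textup{\cite[Theorem 1.1]{OAI}}.
\item If $G$ is unimodular and critical bond percolation has no infinite cluster, then almost surely every tree of $F$ has one end \textup{\cite[Theorem 3.12]{LPS}}.
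\end{enumerate}
\end{theorem}

Suppose that $G$ is $\Z^2$-periodic. It is amenable, hence unimodular, and $p_c>0$ because its degrees are bounded. Also $p_c<1$, by a Peierls argument for the translates of two fixed paths that join a vertex to its images under the generators of $\Z^2$. So almost surely every tree of $F$ has one end.

Each vertex $x$ is then the starting point of exactly one infinite simple path in $F$, its \emph{ray} $\gamma_x$. Two rays in the same tree coincide from their first common vertex on. The path of $F$ between two vertices $x,y$ of one tree is contained in $\gamma_x\cup\gamma_y$. Every vertex lies on only finitely many rays.

\subsection{Notation, conventions}

We draw a $\Z^2$-periodic graph in $\R^2$, with vertices as distinct points and edges as simple polygonal arcs, so that the group acts by integer translations. Arcs may cross. Call the union of the horizontal and vertical lines through $\Z^2$ the \emph{grid}. A generic drawing has the following properties, which we assume.
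\begin{itemize}
\item An arc contains no vertex other than its endpoints. Two arcs share finitely many points, and no three arcs share a point that is not a vertex.
\item Vertices, and points shared by two arcs, are off the grid. Each arc avoids $\Z^2$ and meets the grid only in finitely many transversal crossings.
\end{itemize}

Distances in the plane are in the sup-norm. For $z\in\Z^2$ and an integer $n\ge1$, put $Q_n(z)=z+[-n,n]^2$, and let $B_n(z)$ be the set of vertices in $Q_n(z)$. We omit $z$ when it is the origin. Since each vertex lies on finitely many rays, for every fixed $n$,
\begin{equation}\label{far}
\lim_{L\to\infty}\PP\bigl[\text{the drawing of $\gamma_x$ meets $Q_n$ for some $x\notin B_L$}\bigr]=0 .
\end{equation}

By periodicity and connectivity, we can fix an integer $\kappa$ with the following property. If two arcs meet at a point $\xi$, then an endpoint of one is joined to an endpoint of the other by a simple path of at most $\kappa$ edges, all of whose vertices are within distance $\kappa$ of $\xi$. The constants $C$, $C'$ and $K$ below depend only on $G$ and its drawing.

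\subsection{Single Tree Result}

\begin{theorem}\label{main}
Let $G$ be a recurrent quasi-transitive graph, for instance any $\Z^2$-periodic graph. Then the minimal spanning forest of $G$ is almost surely a single tree.
\end{theorem}

\begin{remark}
By \cite[Proposition 3.4]{LPS}, it follows that on these graphs the invasion percolation clusters of any two vertices almost surely have finite symmetric difference.
\end{remark}

For a $\Z^2$-periodic graph the proof has three steps.

1. A crossing between rays of different trees can be turned, at bounded cost, into a point where two rays merge. Since $n$ rays merge at fewer than $n$ points, the expected number of such crossings is at most linear in $n$. Euler's formula then bounds the number of trees.

2. Once there are finitely many trees, the same gluing shows that rays of different trees started far apart are unlikely to cross at all.

3. Suppose that there are two trees, and take a long path in each. If the paths do not cross, then a certain winding parity of the first equals a certain crossing parity of the second. The endpoints can be chosen so that this common bit is nearly a fair coin. This contradicts the decorrelation inequality.

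\section{Gluing and Decorrelation}\label{sec:tools}

\subsection{The Gluing Lemma}

In this subsection $G$ is $\Z^2$-periodic and $S$ is a deterministic finite set of vertices. A \emph{confluence} of $S$ is the first common vertex of $\gamma_x$ and $\gamma_y$, for distinct $x,y\in S$ in the same tree. List the elements of $S$ and add their rays one at a time. Each new ray creates at most one new confluence, namely its first vertex on the union of the earlier rays. In particular there are at most $|S|$ confluences.

An \emph{$S$-bridge} is a simple path of at most $\kappa$ edges whose endpoints lie on rays from $S$ in different trees, and whose inner vertices lie on no ray from $S$.

\begin{lemma}\label{bridge}
If the drawings of two rays from $S$ in different trees meet at a point $\xi$, then there is an $S$-bridge whose vertices are all within distance $\kappa$ of $\xi$.
\end{lemma}

\begin{proof}
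Join the two rays by a path as in the definition of $\kappa$. Among the vertices of this path that lie on rays from $S$, two consecutive ones are in different trees. Take the subpath between them.
\end{proof}

\begin{lemma}[Gluing lemma for rays]\label{glue}
For each simple path $\pi$ of at most $\kappa$ edges there is a map $\Phi_\pi$ of label configurations with the following properties.
\begin{enumerate}[\bf 1.]
\item $\PP[\mathcal A]\le C\,\PP[\Phi_\pi(\mathcal A)]$ for every event $\mathcal A$.
\item For almost every $\omega$ in which $\pi$ is an $S$-bridge, $\pi$ contains a confluence of $S$ in the configuration $\Phi_\pi(\omega)$.
\item Suppose that $F$ almost surely has $k<\infty$ trees, and that $S$ is a union of sets $S_i$. For almost every $\omega$ in which $\pi$ is an $S$-bridge and each $S_i$ meets all $k$ trees, some $S_i$ contains two vertices that are joined in $F(\Phi_\pi(\omega))$ by a simple path using an edge of $\pi$.
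\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p_0\in(0,p_c)$, and call an edge \emph{low} if its label is less than $p_0$. Obtain $\omega^1$ from $\omega$ by applying $t\mapsto p_0+(1-p_0)t$ to the label of every edge that is not in $\pi$ but is incident to an inner vertex of $\pi$. Obtain $\omega^2=\Phi_\pi(\omega)$ from $\omega^1$ by applying $t\mapsto p_0t$ to the labels of $\pi$.

These maps are injective and affine in a bounded number of coordinates, with Jacobians bounded below. This proves Item 1. It also shows that the laws of $\omega^1$ and $\omega^2$ are absolutely continuous with respect to $\PP$. So we may assume that none of $\omega,\omega^1,\omega^2$ has an infinite low path, and that all trees of $F$, $F^1=F(\omega^1)$ and $F^2=F(\omega^2)$ have one end. For Item 3 we may also assume that $F^1$ has $k$ trees.

Let $\pi$ be an $S$-bridge in $\omega$, with endpoints $u\in\gamma_x$ and $v\in\gamma_y$, where $x,y\in S$. No raised edge lies on a ray from $S$. By (F3), the rays from $S$ are therefore the same in $F$ and in $F^1$. In particular $x$ and $y$ are in different trees of $F^1$. We claim that
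\begin{equation}\label{sandwich}
\pi\subset F^2\subset F^1\cup\pi .
\end{equation}
The second inclusion is (F3). Suppose that the first fails. Then, in $\omega^2$, an edge of $\pi$ is the largest on a cycle or a bi-infinite path, which must consist of low edges and so must be a cycle. The only low edges at the inner vertices of $\pi$ are those of $\pi$. Hence the cycle consists of $\pi$ and a low path from $u$ to $v$ whose labels were not changed. By (F2), $u$ and $v$ are then in the same tree of $F$, a contradiction.

Since $\pi\subset F^2$, there is a vertex $w$ of $\pi$ such that every $F^2$-ray that visits $\pi$ follows $\pi$ to $w$ and then leaves it for good. By \eqref{sandwich}, an $F^2$-ray is a path of $F^1$ until its first visit to $\pi$. Thus, for every vertex $z$,
\begin{equation}\label{alt}
\text{the $F^2$-ray of $z$ either visits $\pi$ or equals the $F^1$-ray of $z$.}
\end{equation}
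The $F^1$-rays of $x$ and $y$ visit $\pi$, so by \eqref{alt} their $F^2$-rays do as well. Before reaching $\pi$, these two rays lie in different trees of $F^1$ and are disjoint. Both then follow $\pi$ to $w$, so their first common vertex is on $\pi$. This proves Item 2.

For Item 3, let $T$ be the tree of $F^1$ that contains $w$. The $F^2$-ray of $w$ uses no edge of $\pi$, so it is also its $F^1$-ray. Together with \eqref{alt}, this shows that every vertex of $T$ is in the same tree of $F^2$ as $\pi$. At least one of $x,y$ is not in $T$, say $x$. Choose $i$ with $x\in S_i$. There are $k$ disjoint rays from $S_i$ in $F$, hence in $F^1$, so $S_i$ contains a vertex $z\in T$. The vertices $x$ and $z$ are connected in $F^2$ but not in $F^1$. By \eqref{sandwich}, the path between them uses an edge of $\pi$.
\end{proof}

\subsection{The Decorrelation Inequality}

Let $H$ be a finite graph whose set of roots is partitioned into $W_+$ and $W_-$. Let $F^+$ and $F^-$ be the unions of the trees of the rooted minimal spanning forest whose roots are in $W_+$ and in $W_-$, respectively. Subgraphs of $H$ are ordered by inclusion.

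\begin{theorem}[Decorrelation inequality]\label{decor}
Let the labels of $H$ be independent, with arbitrary laws. Let $f,f'$ be increasing real functions of $F^+$, and let $g,g'$ be increasing real functions of $F^-$. Then
\[
|\Cov(f,g)|\le\sqrt{\Var(f)\,\Var(g+g')}+\sqrt{\Var(g)\,\Var(f+f')} .
\]
\end{theorem}

The point is that $f$ and $g$ are nearly uncorrelated as soon as $f+f'$ and $g+g'$ are nearly constant.

\begin{proof}
We reveal the labels as Prim's algorithm needs them. Maintain a subgraph $\mathcal P$, initially equal to the set of roots. If some unrevealed edge has an endpoint in $\mathcal P$, reveal the label of the first such edge in a fixed order. Otherwise add to $\mathcal P$ the lowest edge leading to a new vertex, and continue. Every label is eventually revealed. At all times $\mathcal P$ is contained in the rooted forest, whatever the values of the unrevealed labels.

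Let $e_t$ be the $t$-th revealed edge, and let $u_t$ be an endpoint of it that is in $\mathcal P$ at that moment. Let $\mathcal F_t$ be generated by the first $t$ revealed labels. The edge $e_t$, the vertex $u_t$ and the root of $u_t$ are $\mathcal F_{t-1}$-measurable. Given $\mathcal F_{t-1}$, the remaining labels are independent and have their original laws. Let $I_t$ be the indicator that the root of $u_t$ is in $W_+$. For a random variable $\varphi$, write $\Delta_t\varphi=\EE[\varphi\mid\mathcal F_t]-\EE[\varphi\mid\mathcal F_{t-1}]$.

Fix the first $t-1$ revealed labels, and suppose that $I_t=1$. Then $u_t\in F^+$ for all values of the remaining labels, so no path of the forest that ends in $W_-$ uses $e_t$. By (F3), all such paths stay in the forest when the label of $e_t$ is raised. Hence $F^-$ is an increasing function of this label when the others are held fixed.

It follows that, given $\mathcal F_{t-1}$ and on $\{I_t=1\}$, both $\Delta_tg$ and $\Delta_tg'$ are centered increasing functions of the single label $\omega_{e_t}$. Two such functions have nonnegative covariance, so
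\[
\EE\bigl[I_t(\Delta_tg)^2\bigr]\le\EE\bigl[I_t(\Delta_tg+\Delta_tg')^2\bigr].
\]
Summing over $t$, and arguing in the same way with the signs exchanged, we get
\[
\sum_t\EE\bigl[I_t(\Delta_tg)^2\bigr]\le\Var(g+g'),
\qquad
\sum_t\EE\bigl[(1-I_t)(\Delta_tf)^2\bigr]\le\Var(f+f').
\]
Finally, martingale increments are orthogonal, so
\[
\Cov(f,g)=\sum_t\EE\bigl[\Delta_tf\cdot I_t\Delta_tg\bigr]+\sum_t\EE\bigl[(1-I_t)\Delta_tf\cdot\Delta_tg\bigr].
\]
Apply the Cauchy--Schwarz inequality to each of the two sums.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Theorem~\ref{inputs}, $G$ is $\Z$-periodic or $\Z^2$-periodic. In the first case every vertex is separated from infinity by infinitely many disjoint edge sets of bounded size, so $p_c=1$. Any two vertices then lie in a common finite cluster of the edges with labels less than some rational $p<1$, and (F2) completes the proof. From now on $G$ is $\Z^2$-periodic.

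For integers $s>r\ge1$, let $N_r$ be the number of trees of $F$ that meet $B_r$. Let $N_{r,s}$ be the number of components that meet $B_r$ in the subgraph of $F$ induced on $B_s$. Then $N_{r,s}\le|B_r|$, and $N_{r,s}$ decreases to $N_r$ as $s\to\infty$.

\subsection{There Are Finitely Many Trees}\label{sec:finite}

\begin{proposition}\label{finite}
There is an integer $k$ such that $F$ almost surely has exactly $k$ trees.
\end{proposition}

\begin{proof}
The number of trees is almost surely constant by ergodicity, so it suffices to bound $\EE N_r$ uniformly in $r$. Take integers $s>r$, $L>2(s+\kappa)$ and $n\ge1$, and put
\[
Z=\{L,2L,\dots,nL\}^2,\qquad S=\bigcup_{z\in Z}B_r(z),\qquad U=\bigcup_{z\in Z}B_s(z).
\]
The squares $D_z=Q_{s+\kappa}(z)$, $z\in Z$, are disjoint, and their boundaries lie on the grid.

\medskip\noindent\textbf{Step 1: counting crossings.}
A \emph{conflict} is a point outside all the squares $D_z$ at which the drawings of two rays from $S$ in different trees meet. Let $X$ be the number of conflicts. We claim that, for some $K\ge1$,
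\begin{equation}\label{conflicts}
\EE X\le Kn^2\,\EE N_{r,s}.
\end{equation}

Add the rays from $S$ one at a time. Suppose that $x\in B_r(z)$ is joined to an earlier vertex of $B_r(z)$ by a path of $F$ inside $B_s(z)$. Then $\gamma_x$ meets an earlier ray before leaving $B_s(z)$, so it creates no new confluence outside $U$. The other vertices of $B_r(z)$ are $\EE N_{r,s}$ in number on average. Hence the expected number of confluences outside $U$ is at most $n^2\EE N_{r,s}$.

By Lemma~\ref{bridge}, each conflict gives an $S$-bridge that avoids $U$, and each bridge arises from a bounded number of conflicts. Sum over all simple paths $\pi$ of at most $\kappa$ edges that avoid $U$. Items 1 and 2 of Lemma~\ref{glue} give
\[
\sum_\pi\PP[\pi\text{ is an $S$-bridge}]
\le C\sum_\pi\PP[\pi\text{ contains a confluence of }S]
\le C'n^2\,\EE N_{r,s},
\]
because each vertex lies on a bounded number of these paths. This proves \eqref{conflicts}.

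\medskip\noindent\textbf{Step 2: a planar graph.}
Given $F$, select each tree independently with probability $\lambda=1/(8K)$. Every conflict lies on exactly two edges. Call it \emph{active} if the trees of both edges are selected. The number $X'$ of active conflicts satisfies $\EE X'=\lambda^2\EE X$.

For each $z\in Z$ and each selected tree $T$ that meets $B_r(z)$, pick a vertex $x\in T\cap B_r(z)$. Define a curve $c(z,T)$ by following the drawing of $\gamma_x$ from its last point in $D_z$. Stop at the first subsequent point that is an active conflict or lies in another square, and do not include that point. If there is no such point, continue forever.

Curves of different trees are disjoint. Indeed, a common point would be off the grid, hence outside all the squares, and so would be an active conflict. Group the curves into classes under the equivalence relation generated by intersection, and call the union of a class a \emph{piece}. The pieces are disjoint and path-connected, and each belongs to a single tree.

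Form a bipartite graph on $Z$ and the set of pieces, with one edge for each curve $c(z,T)$, joining $z$ to the piece that contains the curve. This graph is simple, since different trees give different pieces. It is also planar. To see this, choose in each piece a polygonal tree connecting the starting points of its curves. These trees are disjoint and meet the squares only at the starting points, so we may contract each tree and each square.

We now count the pieces. Let $Y$ be the number of points that lie, for some $z\in Z$, both on $\partial D_z$ and on the drawing of a ray from $S\setminus B_r(z)$. Each such point is on exactly one edge. Let $J$ be the number of trees that meet $S$. All rays traverse a given edge in the same direction, so two curves that stop at the same point of the same edge intersect. Two curves of the same tree that never stop also intersect. Hence there are at most $2X'+Y+J$ pieces.

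By Euler's formula, a simple bipartite planar graph has at most twice as many edges as vertices. Taking expectations and using \eqref{conflicts}, we obtain
\begin{equation}\label{euler}
\lambda n^2\,\EE N_r\le 2n^2+4K\lambda^2n^2\,\EE N_{r,s}+2\EE Y+2\EE J .
\end{equation}

\medskip\noindent\textbf{Step 3: passing to the limit.}
By (F1), each tree that meets $S$ uses an edge leaving $B_{(n+1)L}$, so $J\le CnL$. By \eqref{far} and translation invariance, $\EE Y\le n^2\varepsilon_{r,s}(L)$, where $\varepsilon_{r,s}(L)\to0$ as $L\to\infty$. Divide \eqref{euler} by $n^2$ and let $n\to\infty$, then $L\to\infty$, and then $s\to\infty$. This gives
\[
\lambda\,\EE N_r\le2+4K\lambda^2\,\EE N_r=2+\tfrac\lambda2\,\EE N_r .
\]
Therefore $\EE N_r\le32K$ for every $r$.
\end{proof}

\subsection{Different Trees Do Not Cross}

\begin{lemma}\label{nocross}
For every $\delta>0$ there are integers $r\ge1$ and $L>2r$ with the following property. Let $a,a',b,b'\in\Z^2$, with $\{a,a'\}$ at distance at least $L$ from $\{b,b'\}$. Put $S_a=B_r(a)\cup B_r(a')$ and $S_b=B_r(b)\cup B_r(b')$. Then, with probability at least $1-\delta$, all of the following hold.
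\begin{enumerate}[\rm(i)]
\item Each of $B_r(a)$, $B_r(a')$, $B_r(b)$, $B_r(b')$ meets all $k$ trees.
\item The drawings of the rays from $S_a$ avoid $Q_r(b)\cup Q_r(b')$, and those of the rays from $S_b$ avoid $Q_r(a)\cup Q_r(a')$.
\item A ray from $S_a$ and a ray from $S_b$ in different trees have disjoint drawings.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ with $\PP[N_r<k]\le\delta/12$, so that (i) fails with probability at most $\delta/3$. Put $S=S_a\cup S_b$. For $s>r$, let $U$ be the union of the sets $B_s(z)$ over the four centers $z$. Let $\mathcal W$ be the event that, for one of these centers, two vertices of $B_r(z)$ are joined by a simple path of $F$ that leaves $B_s(z)$. Then $\PP[\mathcal W]\le4\,\PP[N_{r,s}\ne N_r]$.

Suppose that (i) holds and that $\pi$ is an $S$-bridge avoiding $U$. By Items 2 and 3 of Lemma~\ref{glue}, the configuration $\Phi_\pi(\omega)$ belongs to $\mathcal W$ and has a confluence of $S$ on $\pi$. There are never more than $|S|\le4|B_r|$ confluences. By Item 1 of the same lemma,
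\begin{align*}
\PP[\text{(i) holds and some $S$-bridge avoids $U$}]
&\le C\sum_\pi\PP[\mathcal W,\ \pi\text{ contains a confluence of }S]\\
&\le C'\,|B_r|\,\PP[N_{r,s}\ne N_r].
\end{align*}
The right side does not depend on the centers. Choose $s$ so that it is at most $\delta/3$.

Finally, by \eqref{far}, choose $L>2r$ so large that (ii) holds with probability at least $1-\delta/3$ even when the four squares $Q_r(z)$ are replaced by $Q_{s+\kappa}(z)$. On this event, a ray from $S_a$ and a ray from $S_b$ can meet only outside the larger squares. If (iii) fails, Lemma~\ref{bridge} therefore gives an $S$-bridge that avoids $U$. The three error bounds add up to $\delta$.
\end{proof}

\subsection{There Is Only One Tree}

Suppose, for a contradiction, that $k\ge2$. Put $\delta=1/200$, and take $r$ and $L$ from Lemma~\ref{nocross}.

\medskip\noindent\textbf{Step 1: two parities.}
Let $b=(0,0)$ and $b'=(3L,0)$. Let $a_0,a_1,\dots,a_m=a_0$ be the points of $\Z^2$ on $\partial Q_L$, in cyclic order. Let $\ell_j$ be the part of $\partial Q_L$ traced from $a_0$ to $a_j$, so that $\ell_0$ is a point and $\ell_m$ is the whole boundary. For $0\le j\le m$, let $\mathcal G_j$ be the event of Lemma~\ref{nocross} for the centers $a_0,a_j,b,b'$. Thus $\PP[\mathcal G_j]\ge1-\delta$.

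For a simple path $\beta$ in $G$ from $B_r(b)$ to $B_r(b')$, let $\psi_j(\beta)\in\{0,1\}$ be the parity of the number of times its drawing crosses $\ell_j$. Then
\begin{equation}\label{ends}
\psi_0(\beta)=0,\qquad\psi_m(\beta)=1 .
\end{equation}
For a simple path $\alpha$ in $G$ from $B_r(a_0)$ to $B_r(a_j)$, form a closed curve $\hat\alpha$ from the drawing of $\alpha$, the straight segments joining its endpoints to $a_0$ and $a_j$, and $\ell_j$. This curve avoids $b$ and $b'$. Let $\phi_j(\alpha)\in\{0,1\}$ be the parity of the difference of its winding numbers around $b$ and $b'$.

Suppose that $\mathcal G_j$ holds and that $\alpha$ and $\beta$ lie in different trees of $F$. Each of them is contained in the union of the rays from its endpoints. Extend $\beta$ by straight segments to a curve from $b$ to $b'$. By (ii), (iii) and $L>2r$, this curve meets $\hat\alpha$ only where $\beta$ crosses $\ell_j$. The winding number of $\hat\alpha$ changes by $\pm1$ at each of these crossings. Hence
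\begin{equation}\label{bit}
\phi_j(\alpha)=\psi_j(\beta).
\end{equation}
Moreover, for $j<m$ the segment from $a_j$ to $a_{j+1}$ lies in $Q_r(a_j)$, which $\beta$ avoids. So on $\mathcal G_j$ every such path $\beta$ in $F$ satisfies
\begin{equation}\label{step}
\psi_{j+1}(\beta)=\psi_j(\beta).
\end{equation}

\medskip\noindent\textbf{Step 2: attaching the trees to fixed roots.}
Let $E_M$ be the set of edges with both endpoints in $B_M$. By the backward martingale theorem and Kolmogorov's zero-one law, the conditional probability of $\mathcal G_j$ given the labels outside $E_M$ tends almost surely to $\PP[\mathcal G_j]$ as $M\to\infty$. We can therefore fix $M\ge3L+r$, and values of the labels outside $E_M$, such that the conditional law $\PP'$ has two properties. First, $\PP'[\mathcal G_j]\ge1-2\delta$ for all $j\le m$. Second, $\PP'$-almost surely the labels are distinct and $F$ has $k$ trees, each with one end. Under $\PP'$ the labels are still independent.

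Choose one configuration $\omega^*$ that has these fixed outer labels, has distinct labels and exactly $k$ trees, and has all its labels on $E_M$ larger than $1-\delta/|E_M|$. Such configurations have positive $\PP'$-probability. Then $\PP'[\omega\le\omega^*]\ge1-\delta$.

For a finite set $\Lambda\supset B_M$, call a configuration \emph{settled} if any two vertices of $B_M$ in the same tree of $F$ are also in the same tree of $F_\Lambda$. Since $F_\Lambda$ increases to $F$, we can fix $\Lambda$ so that $\omega^*$ is settled and $\PP'[\omega\text{ is settled}]\ge1-\delta$. The events
\[
\mathcal H_j=\mathcal G_j\cap\{\omega\le\omega^*\}\cap\{\omega\text{ is settled}\}
\]
then satisfy $\PP'[\mathcal H_j]\ge1-4\delta$.

Let $R$ be the set of roots of the trees of $F_\Lambda(\omega^*)$ that meet $B_M$. This set is deterministic, and $|R|\le k$ because $\omega^*$ is settled. If $\omega\le\omega^*$, then every vertex of $B_M$ has its $F_\Lambda(\omega)$-root in $R$. Indeed, after its last visit to $B_M$, the path to the root uses no edge of $E_M$, so by (F3) that part of the path lies in $F_\Lambda(\omega^*)$.

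On $\mathcal H_j$, each of the four sets in (i) meets $k$ different trees of $F$, hence $k$ different trees of $F_\Lambda$, and all of these have their roots in $R$. Thus $|R|=k$, and each of the four sets meets the tree of every root in $R$.

Fix two distinct roots $\rho,\rho'\in R$, and let $T,T'$ be their trees in $F_\Lambda(\omega)$. On $\mathcal H_j$ the configuration is settled, so $T$ and $T'$ lie in different trees of $F$.

\medskip\noindent\textbf{Step 3: the contradiction.}
For $i\in\{0,1\}$, define two indicators:
\begin{itemize}
\item $f_i^j=1$ if $T$ contains a simple path $\alpha$ from $B_r(a_0)$ to $B_r(a_j)$ with $\phi_j(\alpha)=i$;
\item $g_i^j=1$ if $T'$ contains a simple path $\beta$ from $B_r(b)$ to $B_r(b')$ with $\psi_j(\beta)=i$.
\end{itemize}
On $\mathcal H_j$, paths of both kinds exist by Step 2, and every pair of them satisfies \eqref{bit}. Therefore
\begin{equation}\label{common}
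f_0^j+f_1^j=g_0^j+g_1^j=1\quad\text{and}\quad f_1^j=g_1^j\qquad\text{on }\mathcal H_j .
\end{equation}

Put $q_j=\PP'[g_1^j=1]$. By \eqref{ends}, $q_0=0$ and $q_m\ge1-4\delta$. By \eqref{step}, $|q_{j+1}-q_j|\le4\delta$. Let $j$ be the first index with $q_j\ge1/2$, so that $q_j\le1/2+4\delta$. Taking variances and covariances under $\PP'$, we get from \eqref{common} that
\[
\Cov(f_1^j,g_1^j)\ge q_j(1-q_j)-\PP'[f_1^j\ne g_1^j]\ge\tfrac14-16\delta^2-4\delta>0.22 .
\]

Now apply Theorem~\ref{decor} to $F_\Lambda$ under $\PP'$, with $W_+=\{\rho\}$ and all other roots in $W_-$. The indicators $f_0^j,f_1^j$ are increasing functions of $F^+$, and $g_0^j,g_1^j$ are increasing functions of $F^-$. By \eqref{common}, both $\Var(f_0^j+f_1^j)$ and $\Var(g_0^j+g_1^j)$ are at most $4\delta$. An indicator has variance at most $1/4$, so
\[
\Cov(f_1^j,g_1^j)\le2\sqrt{\tfrac14\cdot4\delta}=2\sqrt\delta<0.15 .
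\]
The two bounds are incompatible. Hence $k=1$, and Theorem~\ref{main} is proved. \qed

\end{document}
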